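\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{mainthm}{Theorem}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newtheorem{setup}[subsubsection]{Setup}
\newtheorem{exm}[subsubsection]{Example}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bFp}{\bar{\mathbb{F}}_p}
\newcommand{\bZp}{\bar{\mathbb{Z}}_p}
\newcommand{\bQp}{\bar{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\GL}{GL}
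\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A dimension count for $G_2$]{A dimension count for crystalline lifts
of $G_2$-valued Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin proved that for $p>3$ every mod $p$ representation of the Galois group of
a $p$-adic field with values in $G_2$ has a crystalline lift, with control over
the Levi factor when the representation is reducible. We give a short proof,
by comparing two estimates for the dimension of a parabolic lifting ring.
It needs no Emerton--Gee stack, no Demu\v{s}kin presentation and no cup
product computation. The existence of crystalline lifts follows for $p=2,3$
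as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite extension $K$ of $\Qp$, with absolute Galois group $G_K$, and a
split reductive group $G$. Given a continuous homomorphism
$\bar\rho:G_K\to G(\bFp)$, one would like to realize it as the reduction of a
crystalline representation $G_K\to G(\bZp)$.

Emerton and Gee \cite{EG23} did this for $\GL_N$, by means of their moduli
stack of $(\varphi,\Gamma)$-modules. Lin \cite{L22} did it for every $G$ when
$\bar\rho$ is irreducible. If $\bar\rho$ lands in a proper parabolic
$P=L\ltimes U$, one has to lift its Levi factor together with a $U$-valued
cocycle, and $U$ is usually not abelian. Lin solved this problem for $G_2$ in
\cite{L25}, and constructed potentially crystalline lifts for classical groups
in \cite{L23}. Our purpose is to give a simpler proof of the main theorem of
\cite{L25}.

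\begin{mainthm}[Theorem \ref{thm:main}]\label{thm:A}
Suppose $p>3$, and let $\bar\rho:G_K\to G_2(\bFp)$ be continuous.
\begin{enumerate}
\item There is a crystalline lift $\rho^\circ:G_K\to G_2(\bZp)$ of $\bar\rho$.
\item Suppose that $\bar\rho$ takes values in a maximal parabolic
$P=L\ltimes U$. Let $r_1:G_K\to L(\bZp)$ be a Hodge--Tate regular crystalline
lift of its Levi factor, for which the weights of $\Lie U$ are slightly less
than $\underline 0$ (Definition \ref{def:less}). Then one can take $\rho^\circ$
with values in $P(\bZp)$, and with Levi factor on the same irreducible
component of the crystalline lifting ring as $r_1$.
\end{enumerate}
\end{mainthm}

The words ``slightly less'' have the meaning given to them in \cite{EG23}. The
inequalities printed in the arXiv version of \cite{L25} are off by one from
these, and with them part (2) would be false; see Appendix \ref{app:weights}.

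\subsection{Outline of the argument and comparison with \cite{L25}}

The size of the weights is used only to see that a lift is crystalline. The
substance of Theorem \ref{thm:A} is the following.

\begin{mainthm}[Theorem \ref{thm:lift}]\label{thm:B}
Suppose $p>3$. Let $P$ be a maximal parabolic of $G_2$, let
$\bar\rho:G_K\to P(\bFp)$ be continuous, and let $\spec R$ be an irreducible
component of a crystalline lifting ring, of regular weights, of the Levi factor
of $\bar\rho$. Then $\bar\rho$ has a lift to $P(\bZp)$ whose Levi factor lies
on $\spec R$.
\end{mainthm}

Let $S$ be the $R$-algebra which classifies such lifts, and suppose that $p$ is
nilpotent in $S$. Take a component of $\spec S$ of maximal dimension, and let
$c$ be the codimension of its image in $\spec R$. We reach a contradiction in
three steps.
\begin{itemize}
\item[(Step 1)] Counting generators and relations shows that the relative
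dimension of the component exceeds the expected one by at least $c$.
\item[(Step 2)] Derivations of its function field give cocycles in $\Lie U$.
This bounds the excess in terms of the linear forms on $\Lie U$ which transform
by the cyclotomic character.
\item[(Step 3)] Such forms constrain the Levi factor so much that $c$ is larger
than this bound.
\end{itemize}

In \cite{L25} the cocycle is lifted one layer of $U$ at a time. The abelian
layer requires dimension estimates on the Emerton--Gee stack and the blow-up
argument of \cite{EG23}. The next layer requires solving a quadratic equation,
whose non-triviality is proved with explicit cochain complexes for Demu\v{s}kin
groups, Galois descent, and a matrix computation (by machine when $p=5$). Here
all of $U$ is treated at once. Its non-commutativity enters through a single
identity, \eqref{eq:diff}, and the stack is replaced by three elementary
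lemmas on two-dimensional representations. The argument also covers part (2)
for the long root parabolic and a reducible Levi factor, whereas the proof in
\cite{L25} uses that parabolic only when the Levi factor is irreducible.

Several ideas are borrowed. Step 1 is Mazur's obstruction argument
\cite{Ma89} in relative form. Producing lifts by playing it against a bound for
the special fiber is the strategy of B\"ockle--Iyengar--Pa\v{s}k\=unas
\cite{BIP23} and Pa\v{s}k\=unas--Quast \cite{PQ24}, who study lifting rings
with no crystalline condition. Unramified twists are used to gain a dimension
in \cite{EG23}, and Step 3 plays the part of the codimension estimates of
\cite{EG23} and \cite[Section 6]{L25}. Lin's recent preprint \cite{L26} also
reduces lifting questions to generic points; it works with reduced
Emerton--Gee stacks, which it studies algorithmically.

\subsection{Organization}

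Sections \ref{sec:ring}, \ref{sec:der} and \ref{sec:codim} carry out the three
steps, for every prime $p$. The group $G_2$ first appears in Section
\ref{sec:main}, where both theorems are proved. Appendix \ref{app:small}
extends Theorem \ref{thm:A}(1) to $p=2,3$. Neither appendix is used in the
body of the paper.

\section{Parabolic lifting rings}\label{sec:ring}

Put $d=[K:\Qp]$. Let $\cO$ be the ring of integers of a sufficiently large
finite extension of $\Qp$, with uniformizer $\varpi$ and residue field $\bF$.
A \emph{coefficient ring} is a complete Noetherian local $\cO$-algebra with
residue field $\bF$. Recall that the $\bZp$-points of a coefficient ring $S$
are Zariski dense in $\spec S[1/p]$.

We write $\varepsilon$ for the cyclotomic character, whose Hodge--Tate weight
is $-1$, and $\omega$ for its reduction. The unramified character sending a
fixed Frobenius lift $\phi\in G_K$ to $x$ is denoted by $\ur_x$. For a
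finite-dimensional representation $W$ of $G_K$ over a field $k\supset\bF$, set
$$
h(W):=\dim_k\Hom_{G_K}(W,k(\omega)).
$$
This number is subadditive in short exact sequences, and does not change when
$k$ is enlarged.

\subsection{Results used without proof}

\begin{itemize}
\item[(F1)] \cite[Theorems 7.2.6, 7.3.1, 7.4.1]{NSW}
The group $G_K$ is topologically finitely generated. For a finite
$\bF[G_K]$-module $M$, local duality and the Euler characteristic formula give
$$
\dim H^2(G_K,M)=h(M),\qquad \dim Z^1(G_K,M)=(1+d)\dim M+h(M).
$$
\item[(F2)] \cite[Corollary 2.7.7, Theorem 3.3.8]{Ki08}
Let $\bar r:G_K\to\GL_2(\bF)$ be continuous, and let $\underline\lambda$ be
regular labeled Hodge--Tate weights. The universal lifting ring
$R^\square_{\bar r}$ has a reduced $\cO$-flat quotient
$R^{\crys,\underline\lambda}_{\bar r}$ whose $\bZp$-points are the crystalline
lifts of weights $\underline\lambda$. Each of its irreducible components has
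dimension $5+d$.
\item[(F3)] \cite[Corollary 3.8.4]{BK90}
If $W$ is crystalline, the crystalline extension classes form a subspace
$H^1_f\subset H^1(G_K,W)$. Its dimension is $\dim H^0(G_K,W)$ plus the number
of negative labeled Hodge--Tate weights of $W$.
\item[(F4)] \cite[Theorem 2]{L22}
If $G$ is split connected reductive, a continuous homomorphism
$G_K\to G(\bFp)$ which factors through no proper parabolic has a Hodge--Tate
regular crystalline lift.
\end{itemize}
Only (F1) and (F2) are needed for Theorem \ref{thm:B}.

\begin{dfn}[{\cite[Section 6.3]{EG23}}]\label{def:less}
The weights of a Hodge--Tate representation are \emph{slightly less than
$\underline 0$} if its $\sigma$-labeled weights are all $\le-1$ for every
$\sigma:K\hookrightarrow\bQp$, and are all $\le-2$ for at least one $\sigma$.
\end{dfn}

\begin{lem}[{\cite[Lemma 6.3.1]{EG23}}]\label{lem:ext}
Let $V'$ and $V''$ be crystalline. If the weights of $W=\Hom(V'',V')$ are
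slightly less than $\underline 0$, then every extension
$0\to V'\to V\to V''\to0$ is crystalline.
\end{lem}

\begin{proof}
The character $\varepsilon$ is not a quotient of $W$, so $H^2(G_K,W)=0$. Thus
$\dim H^1=\dim H^0+d\dim W$, which equals $\dim H^1_f$ by (F3).
\end{proof}

\subsection{Generators and relations}

Let $P=L\ltimes U$ be a parabolic of a split reductive group over $\cO$, and
put $n=\dim U$. Fix a continuous $\bar\rho:G_K\to P(\bF)$, with Levi factor
$\bar r:G_K\to L(\bF)$. Let $R$ be a quotient of $R^\square_{\bar r}$ which is
an $\cO$-flat domain, and let $r^{\univ}:G_K\to L(R)$ be the corresponding
lift. Put
$$
S:=R^\square_{\bar\rho}\otimes_{R^\square_{\bar r}}R,
$$
where $R^\square_{\bar\rho}$ classifies the $P$-valued lifts of $\bar\rho$.
So $S$ classifies those lifts whose Levi factor lies on $\spec R$.

\begin{prop}\label{prop:lower}
We have $\dim S\ge\dim R+(1+d)n$.
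\end{prop}

\begin{proof}
Let $\bar\fu=\Lie U\otimes\bF$, with the action $\Ad\bar\rho$. The relative
tangent space of $S$ over $R$ is $Z^1(G_K,\bar\fu)$. If $m$ is its dimension,
then $S=T/J$ with $T=R[[x_1,\dots,x_m]]$ and $J\subset(\fm_T^2,\fm_R)$.

As $U$ is an affine space, the universal representation over $S$ lifts to a
continuous map $\tilde\rho:G_K\to P(T/\fm_TJ)$ with Levi factor $r^{\univ}$.
The $2$-cocycle $\tilde\rho(g)\tilde\rho(g')\tilde\rho(gg')^{-1}$ has values in
$\bar\fu\otimes J/\fm_TJ$, and defines a linear map
$$
(J/\fm_TJ)^\vee\to H^2(G_K,\bar\fu).
$$
This map is injective. Indeed, suppose that it kills a non-zero form, with
kernel $J'/\fm_TJ$. Then $\tilde\rho\bmod J'$ can be corrected to a
homomorphism with the same Levi factor, so $T/J'\to S$ has an $R$-algebra
section. Since $J\subset(\fm_T^2,\fm_R)$, the section is surjective on relative
cotangent spaces, hence surjective. This forces $J'=J$, which is absurd.

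So $J$ is generated by $h(\bar\fu)$ elements, and
$m-h(\bar\fu)=(1+d)n$ by (F1).
\end{proof}

\begin{setup}\label{setup}
Call $(\bar\rho,R)$ \emph{obstructed} if $S$ has no $\bZp$-point. Then $p$ is
nilpotent in $S$, so $S$ has a quotient $B$ which is a domain of characteristic
$p$ with $\dim B=\dim S$. In this situation we use the following notation:
\begin{itemize}
\item $A$ is the image of $R$ in $B$, and $c:=\dim R-\dim A\ge1$;
\item $k_0\subset k$ are the fraction fields of $A\subset B$;
\item $\rho:G_K\to P(B)$ is the tautological lift, and $r:G_K\to L(A)$ is its
Levi factor;
\item $\fu:=\Lie U\otimes k$, on which $G_K$ acts by $\Ad\rho$.
\end{itemize}
Proposition \ref{prop:lower} becomes
\begin{equation}\label{eq:excess}
\dim B-\dim A\ge(1+d)n+c.
\end{equation}
\end{setup}

\section{An analysis of derivations}\label{sec:der}

\subsection{Two lemmas on complete domains}

In this subsection $B$ is any coefficient ring which is a domain of
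characteristic $p$. Its maximal ideal is $\fm$ and its fraction field is $k$.

\begin{lem}\label{lem:der}
The $k$-vector space $\Der(k)$ of all derivations $k\to k$ has dimension
$\dim B$. Every derivation kills $\bF$, and after multiplication by a suitable
element of $k^\times$ it maps $B$ continuously to $B$.
\end{lem}

\begin{proof}
By Cohen's theorem, $B$ is finite over a subring $\bF[[t_1,\dots,t_m]]$, where
$m=\dim B$. Hence $B$ is finite over $B^p$. Also $[k:k^p]=p^m$, because this
degree is invariant under finite field extensions. A derivation can be
prescribed freely on a $p$-basis, so $\dim\Der(k)=m$. A derivation $D$ is
$B^p$-linear, so it kills $\bF$, and $D(B)$ has a common denominator. If
$D(B)\subset B$, then $D(\fm^{j+1})\subset\fm^j$.
\end{proof}

\begin{lem}\label{lem:rank}
Let $M$ be a finitely generated $B$-module with a continuous $B$-linear action
of $G_K$. The module $Z$ of continuous $1$-cocycles $G_K\to M$ satisfies
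$$
\rank Z\le(1+d)\rank M+h(M\otimes_Bk).
$$
\end{lem}

\begin{proof}
Let $N$ be the quotient of $M$ by the span of the elements $gx-\omega(g)x$.
Then $\rank N=h(M\otimes_Bk)$ and $\dim_\bF N/\fm^jN=h(M/\fm^jM)$. Evaluation
at topological generators embeds $Z$ in some $M^s$. The kernel of
$Z\to Z^1(G_K,M/\fm^jM)$ is $Z\cap\fm^jM^s$. By the Artin--Rees lemma it lies in
$\fm^{j-j_0}Z$, with $j_0$ independent of $j\ge j_0$. So (F1) gives
$$
\dim_\bF Z/\fm^{j-j_0}Z\le(1+d)\dim_\bF M/\fm^jM+\dim_\bF N/\fm^jN .
$$
Divide by $\dim_\bF B/\fm^j$ and let $j\to\infty$. The Hilbert--Samuel
multiplicity of a finitely generated $B$-module is its rank times that of $B$,
so the limit is the desired inequality.
\end{proof}

\subsection{Upper bounds for the codimension}

\begin{thm}\label{thm:upper}
Suppose that $(\bar\rho,R)$ is obstructed, and use the notation of \ref{setup}.
\begin{enumerate}
\item We have $c\le h(\fu)$.
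\item Let $\ell:\fu\to k(\omega)$ be non-zero and $G_K$-equivariant, and put
$$\fu^\ell:=\{x\in\fu\mid\ell([x,\fu])=0\}.$$
Then $\fu^\ell$ is $G_K$-stable, and
$c\le2h(\fu^\ell)-1-d\codim\fu^\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cD$ be the space of derivations of $k$ which kill $A$. It is the kernel
of the restriction $\Der(k)\to\Der(k_0)\otimes_{k_0}k$. By Lemma \ref{lem:der}
and \eqref{eq:excess},
\begin{equation}\label{eq:D}
\dim\cD\ge(1+d)n+c.
\end{equation}
For $D\in\cD$, the ring homomorphism $1+\delta D:k\to k[\delta]/(\delta^2)$
carries $\rho$ to a $P$-valued representation with Levi factor $r$. Write this
representation as $(1+\delta z_D)\rho$, with $z_D:G_K\to\fu$ a cocycle. The map
$D\mapsto z_D$ is $k$-linear. It is injective by Lemma \ref{lem:der}, because
the coordinates of the elements $\rho(g)$ generate $B$ topologically over
$\bF$.

Let $W\subset\fu$ be a $G_K$-stable subspace. If $z_D$ has values in $W$, then
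after rescaling $D$ it is a continuous cocycle with values in
$W\cap(\Lie U\otimes B)$. So Lemma \ref{lem:rank} gives
\begin{equation}\label{eq:W}
\dim\{D\in\cD\mid z_D(G_K)\subset W\}\le(1+d)\dim W+h(W).
\end{equation}
Taking $W=\fu$ and comparing with \eqref{eq:D} proves (1).

For (2), the subspace $\fu^\ell$ is stable since $G_K$ preserves the bracket.
Write $\ell$ as a row vector with respect to a basis of $\Lie U\otimes\bF$, and
scale it so that one coordinate is $1$. Applying $1+\delta D$ to the identity
$\ell\circ\Ad\rho(g)=\omega(g)\ell$, we find
\begin{equation}\label{eq:diff}
\ell([z_D(g),gx])=\omega(g)(D\ell)(x)-(D\ell)(gx)
\qquad(g\in G_K,\ x\in\fu).
\end{equation}
We use this to bound the image and the kernel of the linear map
$D\mapsto D\ell$ on $\cD$.

Taking $x\in\fu^\ell$ shows that $D\ell$ restricts to an equivariant map
$\fu^\ell\to k(\omega)$. The linear forms on $\fu$ with this property make up a
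space of dimension $\codim\fu^\ell+h(\fu^\ell)$. This space contains $\ell$,
which is not of the form $D\ell$ because one of its coordinates is $1$. So the
image has dimension at most $\codim\fu^\ell+h(\fu^\ell)-1$.

If $D\ell=0$, then \eqref{eq:diff} says that $z_D$ has values in $\fu^\ell$. By
\eqref{eq:W}, the kernel has dimension at most
$(1+d)\dim\fu^\ell+h(\fu^\ell)$. Adding the two bounds gives
$$
\dim\cD\le(1+d)n-d\codim\fu^\ell+2h(\fu^\ell)-1,
$$
and (2) follows from \eqref{eq:D}.
\end{proof}

\begin{exm}[$G=\GL_2$]\label{ex:GL2}
We recover the well-known fact that every continuous $G_K\to\GL_2(\bFp)$ has a
Hodge--Tate regular crystalline lift. By (F4) we may assume that the
representation is upper triangular, and lift its diagonal characters to
crystalline characters $\chi_1,\chi_2$. After multiplying $\chi_1$ by a power
of $\varepsilon^{p-1}$, all weights of $\chi_1/\chi_2$ are $\le-2$. Let $P$ be
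the Borel subgroup, $R=\cO[[t]]$ and $r^{\univ}=(\chi_1\ur_{1+t},\chi_2)$. In
the obstructed case we would have $1\le c\le h(\fu)\le1$. Then $A=\bF[[t]]$ and
$\bar\chi_1\bar\chi_2^{-1}\ur_{1+t}=\omega$ over $A$, which is impossible. So
there is a lift. Its weights are regular, and it is crystalline by Lemma
\ref{lem:ext}.
\end{exm}

\section{Codimension estimates for $\GL_2$}\label{sec:codim}

Let $\spec R$ be an irreducible component of the ring
$R^{\crys,\underline\lambda}_{\bar r}$ of (F2). Let $A=R/\fp$ be a domain of
characteristic $p$, with fraction field $k_0$ and tautological representation
$r:G_K\to\GL_2(A)$. Put $c=\dim R-\dim A=5+d-\dim A$. An algebraic
representation $W$ of $\GL_2$ over $\cO$ gives a representation $W(r)$ of $G_K$
over $k_0$. We call $W$ \emph{positive} if $W=\bigoplus_{i\ge1}W_i$, where a
scalar matrix $z$ acts on $W_i$ by $z^i$.

The entries of $r$ generate $A$ topologically over $\bF$. An element of $A$
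which is algebraic over $\bF$ lies in $\bF$, since the field it generates embeds
in the residue field.

\subsection{Positive representations}

\begin{lem}\label{lem:twist}
If $W$ is positive and $h(W(r))\ne0$, then $c\ge2$.
\end{lem}

\begin{proof}
The lift $r^{\univ}\otimes\ur_{1+t}$ defines a map
$R^\square_{\bar r}\to R[[t]]$. Its specializations at $\bZp$-points are
crystalline of weights $\underline\lambda$, and these points are dense. So the
map factors through $R^{\crys,\underline\lambda}_{\bar r}$. The kernel there is
prime, and setting $t=0$ shows that it is contained in the minimal prime which
defines $R$. The two primes are therefore equal, and we get a map
$R\to R[[t]]$ which is the identity modulo $t$.

Let $\fp'$ be the kernel of $R\to R[[t]]\to A[[t]]$. It is a prime with
$\varpi\in\fp'\subset\fp$. The image in $A[[t]]$ of
$f:=\det(\varepsilon(\phi)-r^{\univ}(\phi)\mid W)\in R$ is the polynomial
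$$
\prod_{i\ge1}\det\bigl(\omega(\phi)-(1+t)^i\,r(\phi)\mid W_i\bigr).
$$
It vanishes at $t=0$, because $h(W(r))\ne0$, and it does not vanish at $t=-1$.
So $f\in\fp\setminus\fp'$, and $0\subsetneq\fp'\subsetneq\fp$.
\end{proof}

\begin{lem}\label{lem:scalar}
If $W$ is positive, $h(W(r))\ne0$ and $r$ is scalar, then $c=5+d$.
\end{lem}

\begin{proof}
Write $r=\chi\cdot\mathrm{id}$. Then $\chi^i=\omega$ for some $i\ge1$. So
$\chi$ has values in $\bF$, and $A=\bF$.
\end{proof}

\subsection{Binary cubic forms}

Let $\GL_2$ act on binary cubic forms by
$(\gamma f)(v)=\det(\gamma)f(\gamma^{-1}v)$, and let $C$ be the dual
representation. A scalar matrix $z$ acts on $C$ by $z$. For $p>3$ we have
$C\cong\Sym^3(\std)\otimes\det^{-1}$.

\begin{lem}\label{lem:cubic}
If $h(C(r))\ge2$, then $c>h(C(r))$.
\end{lem}

\begin{proof}
Let $\Delta\subset\GL_2(A)$ be the image of $r\otimes\omega^{-1}$. Then
$h(C(r))$ is the dimension of the space of $\Delta$-invariant cubic forms over
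$k_0$. Take two independent invariant forms $f_1,f_2$. Their ratio is a
non-constant $\Delta$-invariant rational function on $\mathbb P^1$. No scalar
other than $1$ fixes $f_1$, so $\Delta$ acts faithfully on $k_0(\mathbb P^1)$.
Therefore
$$
\#\Delta\le[k_0(\mathbb P^1):k_0(f_1/f_2)]=\deg(f_1/f_2)\le3 .
$$
Thus $\Delta$ is generated by one matrix $\gamma$ of finite order, whose entries
generate $A$ topologically. The trace and determinant of $\gamma$ are algebraic
over $\bF$, so they lie in $\bF$. The $2\times2$ matrices with given trace and
determinant form a surface, and $A$ is a quotient of one of its completed local
rings. Hence $\dim A\le2$ and $c\ge3+d\ge4$.

This proves the lemma unless $h(C(r))=4$. In that case we may take $f_1=x^3$
and $f_2=x^2y$. Then $\Delta$ is trivial, $A=\bF$ and $c=5+d$.
\end{proof}

\section{Crystalline lifts for the group $G_2$}\label{sec:main}

\subsection{The two maximal parabolics}\label{ss:G2}

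Let $\alpha$ and $\beta$ be the short and the long simple root of $G_2$. Up to
conjugacy there are two maximal parabolics $P=L\ltimes U$. The \emph{short root
parabolic} has $\pm\alpha$ as the roots of $L$, and the \emph{long root
parabolic} has $\pm\beta$. In both cases $\dim U=5$ and $L\cong\GL_2$. We choose
the isomorphism so that the weights $a,b$ of the standard representation are as
in the table below. Then $\Lie U=\bigoplus_i\fu_i$ is positive, and the grading
by the center of $L$ is the grading by the coefficient of the other simple root.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc|ccc}
 & a & b & \fu_1 & \fu_2 & \fu_3\\ \hline
\text{short root parabolic} & 2\alpha+\beta & \alpha+\beta & C & \det & 0\\
\text{long root parabolic} & \alpha+\beta & \alpha & \std & \det
 & \std\otimes\det
\end{array}
$$
The bracket of two Chevalley basis vectors whose roots add up to a root has
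structure constant $\pm1$, $\pm2$ or $\pm3$. So for $p>3$:
\begin{itemize}
\item[(U1)] the derived subalgebra of $\Lie U$ is $\fu_2\oplus\fu_3$;
\item[(U2)] for the short root parabolic, the bracket
$\fu_1\times\fu_1\to\fu_2$ is a perfect pairing.
\end{itemize}

\subsection{The lifting theorem}

\begin{thm}\label{thm:lift}
Suppose $p>3$. Let $P$ be a maximal parabolic of $G_2$, and let
$\bar\rho:G_K\to P(\bF)$ be continuous, with Levi factor $\bar r$. Let $\spec R$
be an irreducible component of $R^{\crys,\underline\lambda}_{\bar r}$, with
$\underline\lambda$ regular. Then $\bar\rho$ has a lift $G_K\to P(\bZp)$ whose
Levi factor lies on $\spec R$.
\end{thm}

\begin{proof}
Suppose that $(\bar\rho,R)$ is obstructed, and use the notation of \ref{setup}.
Theorem \ref{thm:upper}(1) gives $1\le c\le h(\fu)\le5$. The representation
$\fu$ has a filtration with graded pieces $\fu_i(r)\otimes k$, so
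$h(\fu_i(r))\ne0$ for some $i$. By Lemmas \ref{lem:twist} and \ref{lem:scalar},
\begin{equation}\label{eq:two}
2\le c\le h(\fu),\qquad\text{and $r$ is not scalar.}
\end{equation}

Suppose that an equivariant form $\ell:\fu\to k(\omega)$ does not kill
$[\fu,\fu]$. The alternating form $\ell([x,y])$ is then non-zero, so its radical
$\fu^\ell$ has codimension at least $2$. Theorem \ref{thm:upper}(2) gives
$2\le c\le2h(\fu^\ell)-3$, whence $h(\fu^\ell)\ge3$. As $\dim\fu^\ell\le3$, we
conclude for any such $\ell$ that
\begin{equation}\label{eq:three}
\dim\fu^\ell=3,\qquad\text{and $G_K$ acts on $\fu^\ell$ by the scalar $\omega$.}
\end{equation}

\medskip\noindent\textbf{The short root parabolic.}
By (U2), such an $\ell$ would have the line $\fu_2\otimes k$ as its radical,
against \eqref{eq:three}. So every equivariant form kills $[\fu,\fu]$, and
$h(\fu)=h(C(r))$ by (U1). Now \eqref{eq:two} contradicts Lemma \ref{lem:cubic}.

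\medskip\noindent\textbf{The long root parabolic.}
The radical of such an $\ell$ would contain the central subspace
$\fu_3\otimes k$, on which $G_K$ acts by $r\otimes\det r$. Then $r$ would be
scalar by \eqref{eq:three}. So again every equivariant form kills $[\fu,\fu]$,
and $h(\std(r))=h(\fu)\ge2$. This means that $r=\omega\cdot\mathrm{id}$, which
contradicts \eqref{eq:two}.
\end{proof}

\subsection{The main theorem}

For general groups, results like the next lemma are due to Lin \cite{L21}; see
also \cite[Section 6]{CMQ26}. For $G_2$ there is a direct argument.

\begin{lem}\label{lem:crys}
Let $P$ be a maximal parabolic of $G_2$. Suppose that
$\rho^\circ:G_K\to P(\bZp)$ has crystalline Levi factor $r^\circ$, and that the
weights of $r^\circ$ on $\Lie U$ are slightly less than $\underline0$. Then
$\rho^\circ$ is crystalline.
\end{lem}

\begin{proof}
It suffices to check this on the faithful $7$-dimensional representation $V$,
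whose torus weights are $0$ and the short roots. Grade $V=\bigoplus V_j$ by the
center of $L$. The subspaces $V_{\ge j}$ are $P$-stable, and $P$ acts on the
graded pieces through $L$, so these pieces are crystalline. In decreasing order
of $j$, their torus weights are
$$
\begin{array}{ll}
\{a,b\},\ \{a-b,0,b-a\},\ \{-a,-b\} & \text{(short root parabolic)},\\[2pt]
\{a+b\},\ \{a,b\},\ \{0\},\ \{-a,-b\},\ \{-a-b\} & \text{(long root parabolic)}.
\end{array}
$$
The torus weights of $\fu_1$ are $\{2a-b,a,b,2b-a\}$ and $\{a,b\}$
respectively. So every torus weight of $\Hom(V_j,V_{j+1})$ occurs in $\fu_1$,
and every torus weight of $\Hom(V_j,V_{\ge j+1})$ is a non-empty sum of torus
weights of $\fu_1$. The $\sigma$-labeled Hodge--Tate weights are obtained by
substituting those of $r^\circ$ for $a$ and $b$. Hence, if $V_{\ge j+1}$ is
crystalline, the weights of $\Hom(V_j,V_{\ge j+1})$ are slightly less than
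$\underline0$, and $V_{\ge j}$ is crystalline by Lemma \ref{lem:ext}. We finish
by descending induction on $j$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose $p>3$. Every continuous $\bar\rho:G_K\to G_2(\bFp)$ has a crystalline
lift. Given $P$ and $r_1$ as in Theorem \ref{thm:A}(2), there is a $P$-valued
crystalline lift whose Levi factor lies on the same irreducible component as
$r_1$.
\end{thm}

\begin{proof}
We start with the second assertion. Choose $\cO$ so that $\bar\rho$, $r_1$ and
the geometric components of the crystalline lifting ring are defined over it.
Apply Theorem \ref{thm:lift} to the component containing $r_1$. The Levi factor
of the resulting lift is crystalline with the same weights as $r_1$, so the lift
is crystalline by Lemma \ref{lem:crys}.

For the first assertion, (F4) allows us to assume that $\bar\rho$ has values in
a maximal parabolic. Its Levi factor has a regular crystalline lift, by Example
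\ref{ex:GL2}. Twisting this lift by $\varepsilon^{(p-1)N}$ preserves its
reduction and lowers the weights on $\fu_i$ by $i(p-1)N$. For large $N$ the
second assertion applies.
\end{proof}

\appendix

\section{The primes $2$ and $3$}\label{app:small}

\subsection{Proposition}
\emph{Suppose $p\le3$. Theorem \ref{thm:lift} holds for the short root
parabolic, and it holds for the long root parabolic if $\bar r$ is absolutely
irreducible. Consequently every continuous $\bar\rho:G_K\to G_2(\bFp)$ has a
crystalline lift.}

\begin{proof}
The table in Subsection \ref{ss:G2} is valid over $\mathbb Z$. For the entry
$C$, see \cite[Section 3]{GGS02}: the formula
$x_\alpha(t)e_\beta=\sum_{j=0}^3\pm t^je_{\beta+j\alpha}$ shows that $\fu_1$ is
generated by an extreme weight vector, so it is the Weyl module, which is dual
to cubic forms. The hypothesis $p>3$ was used only through (U1) and (U2), so
\eqref{eq:two} and \eqref{eq:three} remain valid.

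For the short root parabolic, the bracket on $\fu_1$ pairs the two long roots
with constant $\pm1$ and the two short roots with constant $\pm3$. So (U1)
always holds, and (U2) holds for $p=2$. If $p=3$ and $\ell$ does not kill
$[\fu,\fu]$, then $\fu^\ell/(\fu_2\otimes k)$ is spanned by the root spaces of
$a$ and $b$, and is the standard representation of $L$. Thus \eqref{eq:three}
would make $r$ scalar. So no such $\ell$ exists, and the proof ends as before.

For the long root parabolic with $\bar r$ absolutely irreducible, we have
$h(\fu_i(\bar r))=0$ for $i=1,3$. Nakayama's lemma, applied to the coinvariants
of the twist by $\omega^{-1}$, gives $h(\fu_i(r))=0$ for $i=1,3$. Hence
$h(\fu)\le1$, against \eqref{eq:two}.

Finally, a representation into the long root parabolic with reducible Levi
factor lands in a Borel subgroup, and hence in a conjugate of the short root
parabolic. So these cases suffice for the proof of the first assertion of
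Theorem \ref{thm:main}.
\end{proof}

\section{The condition on the weights}\label{app:weights}

Section 3 of the arXiv version of \cite{L25} defines ``slightly less than
$\underline0$'' with the bounds $0$ and $-1$, in place of the bounds $-1$ and
$-2$ of Definition \ref{def:less}. Theorem \ref{thm:lift} still gives a lift
with Levi factor on the required component, since it has no hypothesis on the
size of the weights. However, it can happen that no such lift is crystalline.

\subsection{Example}
Let $K=\Qp$ with $p\ge5$, and let $P$ be the long root parabolic. Let $r_1$ be
the torus-valued representation with $a\circ r_1=\varepsilon^2$ and
$b\circ r_1=\varepsilon$. It is regular and crystalline, and its weights on
$\Lie U$ are $-1,\dots,-5$. Choose a cocycle $\xi\in Z^1(G_K,\bF_p(\omega))$
whose class is tr\`es ramifi\'ee, and put
$\bar\rho(g)=x_\alpha(\xi(g))\bar r_1(g)$.

Suppose that $\bar\rho$ has a $P$-valued crystalline lift whose Levi factor has
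the weights of $r_1$. In the notation of Lemma \ref{lem:crys}, the subquotient
$V_{\ge0}/V_{\ge2}$ is then crystalline of weights $0,-1,-2$. The reduction of
its natural lattice has as a quotient the extension of $1$ by $\omega$ given by
a non-zero multiple of $\xi$. Since $2\le p-2$, this quotient comes from a
Fontaine--Laffaille module \cite{FL82}, whose weights must be $0$ and $-1$. It is
therefore finite flat, and so peu ramifi\'ee \cite[Section 2.8]{Se87}. This is
a contradiction.

\end{document}
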